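\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{question}[theo]{Question}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{notata}{Notation and conventions}

\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\CC{\mathbb{C}}
\newcommand\F{\mathbb{F}}
\newcommand\sph{\mathbb{S}}
\newcommand\oo{\mathcal{O}}
\newcommand\cM{\mathcal{M}}
\newcommand\cE{\mathcal{E}}
\newcommand\au{\underline{A}}
\newcommand\cu{\underline{C}}
\newcommand\ga{\mathfrak{a}}
\newcommand\gc{\mathfrak{c}}
\newcommand\gl{\mathfrak{l}}
\newcommand\gm{\mathfrak{m}}
\newcommand\gp{\mathfrak{p}}
\newcommand\gq{\mathfrak{q}}
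\DeclareMathOperator\K{K}
\DeclareMathOperator\KH{KH}
\DeclareMathOperator\THH{THH}
\DeclareMathOperator\chow{Chow}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Num{Num}
\DeclareMathOperator\proj{proj}
\DeclareMathOperator\Perf{Perf}
\DeclareMathOperator\Fun{Fun}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\chr{char}

\begin{document}

\title{Non-vanishing of negative K-theory for Chow motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be any field and let $R$ be the ring of integers of any number field other than $\Q$. We prove that $\K_{-1}(\chow(k;R))$ has infinite rank. In characteristic zero it follows that $DM_{gm}(k;R)$ admits no bounded t-structure. For every $d\ge 1$ we find a regular ring $R$ such that $\K_{-d}(\chow(k;R))$ has infinite rank. With coefficients in $\Z$ we prove that $\K_{-1}(\chow(S;\Z))\neq 0$ for relative Chow motives over a certain smooth projective fourfold $S$. The case of coefficients in $\Z$ over a field is not settled here.
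\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Voevodsky's category $DM_{gm}(k;R)$ carries Bondarko's Chow weight structure, whose heart is the additive category $\chow(k;R)$ (see \cite{bws}, \cite{bzp}). For $R=\Q$ it is also expected to carry a motivic t-structure. For $R=\Z$ Voevodsky showed that a t-structure with the expected properties cannot exist if some conic over $k$ has no rational point (Proposition 4.3.8 of \cite{voev}). His argument uses those properties, and it does not apply to finite or algebraically closed fields.

K-theory provides an obstruction that requires no assumption on the t-structure beyond boundedness. Antieau, Gepner and Heller proved in \cite{agh} that a bounded t-structure forces $\K_{-1}$ to vanish. (The lower groups need not vanish, by \cite{neeman}; see \cite{efimov} for their relation to the heart.) Sosnilo proved in \cite{sos} that a category with a bounded weight structure has the same negative K-groups as its heart. Thus $\K_{-1}(\chow(k;R))$ obstructs all bounded t-structures on $DM_{gm}(k;R)$. For $R=\Q$ he deduced the vanishing of this group from the smash-nilpotence conjecture, and he asked whether it gives an actual obstruction for $R=\Z$ (Question 5.5 of \cite{sos}). We know of no published example of a non-zero negative K-group of $\chow(k;R)$ with $R$ regular.

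In this paper we show that the obstruction is non-zero over \emph{every} field as soon as the coefficients are ramified. Our results are the following.

\begin{enumerate}
\item If $R$ is a localization of the ring of integers of a number field and has a ramified prime, then $\K_{-1}(\chow(k;R))$ has infinite rank for every field $k$ (Theorem \ref{main}). This includes every ring of integers except $\Z$. If $k$ is perfect and its exponential characteristic is invertible in $R$, then neither $DM_{gm}(k;R)$ nor $DM^{eff}_{gm}(k;R)$ has a bounded t-structure (Corollary \ref{not}).
\item For every field $k$ and every $d\ge1$ there is a regular ring $R$ of dimension $d$ such that $\K_{-d}(\chow(k;R))$ has infinite rank (Theorem \ref{alld}).
\item Over every subfield of $\CC$ there is a smooth projective fourfold $S$ with $\K_{-1}(\chow(S;\Z))\ne0$ (Theorem \ref{base}).
\end{enumerate}

These results stop short of Sosnilo's question as he posed it. The first keeps the base field and enlarges the ring $\Z$, while the third keeps $\Z$ and replaces the field by a variety.

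The idea behind the first two results can be seen on an example. Let $R=\Z[\sqrt{-5}]$ and let $C$ be a complex elliptic curve with $\End(C)=R$. Morphisms from $h_1(C)$ modulo numerical equivalence define a functor $\chow(\CC;\Z)\to\proj(R)$, which is a retraction onto the subcategory generated by $h_1(C)$. After extending coefficients, $\K(R\otimes R)$ becomes a direct summand of $\K(\chow(\CC;R))$. Now $\Spec(R\otimes R)$ consists of two copies of $\Spec R$ meeting at the two ramified primes, and the resulting loop gives $\K_{-1}(R\otimes R)=\Z$.

The third result uses that $\Z$ is itself ramified over the sphere spectrum, in the sense that $\THH_3(\Z)\ne0$. The Betti realization of a family of varieties is defined over the sphere spectrum. We show that this imposes a parity condition on the monodromy of its integral direct summands, and that rational summands can violate it.

Several ideas are borrowed. The use of conductor squares and localization to compute $\K_{-1}$ of an order is due to Bass \cite{bass}, and Carter \cite{carter} found $2$-torsion of quaternionic origin in $\K_{-1}$ of group rings. Integral numerical motives are studied through orders, with different aims, by Lin, Sechin and Shinder \cite{lss}. That the K-theory class of the homology of a fibre bundle comes from the sphere spectrum is the principle of Dwyer, Weiss and Williams \cite{dww}. Obstructions to realizing group representations by spaces go back to Carlsson \cite{carlsson}.

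Section \ref{s1} collects the facts that we quote. In section \ref{s2} we construct functors from Chow motives to lattices and compute their effect on the lowest K-group. Section \ref{s3} contains the results over fields, and section \ref{s4} the result with coefficients in $\Z$.

\section{Reminder on negative K-theory and Chow motives}\label{s1}

\begin{notata}
\leavevmode
\begin{itemize}
\item Unadorned tensor products of abelian groups are over $\Z$. The rank of an abelian group $X$ is $\dim_\Q(X\otimes\Q)$.
\item $\K$ denotes non-connective K-theory. Additive categories carry the split exact structure, and $\proj(\Lambda)$ is the category of finitely generated projective right $\Lambda$-modules.
\item For an additive category $\au$ and a commutative ring $R$ we obtain $\au_R$ by tensoring the morphism groups with $R$ and splitting idempotents. For a ring $\Lambda$ we put $\Lambda_R=\Lambda\otimes R$.
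\item Chow motives are covariant. We have $\chow(k;R)=\chow(k;\Z)_R$, and similarly for the effective category $\chow^{eff}$.
\item $\bar k$ is an algebraic closure of $k$. For an abelian variety $A$ we put $\End^0(A)=\End(A)\otimes\Q$.
\end{itemize}
\end{notata}

\subsection{Negative K-theory}

\begin{theo}\label{hearts}
Let $\cu$ be a small stable $\infty$-category.
\begin{enumerate}
\item \textup{(\cite{sos}, Theorem 4.3)} If $\cu$ has a bounded weight structure with classical heart $\au$, then $\K_i(\cu)\cong\K_i(\au)$ for $i\le0$.
\item \textup{(\cite{agh}, Theorem 2.35)} If $\cu$ has a bounded t-structure, then $\K_{-1}(\cu)=0$.
\end{enumerate}
\end{theo}

\begin{pr}\label{rings}
\leavevmode
\begin{enumerate}
\item Let $\Lambda\subset\Lambda'$ be rings and let $I\subset\Lambda$ be a two-sided ideal of $\Lambda'$. For $i\le0$ there is an exact sequence
\[
\K_i(\Lambda)\to\K_i(\Lambda')\oplus\K_i(\Lambda/I)\to\K_i(\Lambda'/I)\to\K_{i-1}(\Lambda).
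\]
\item For $i\le0$ the group $\K_i$ does not change when a ring is divided by a nilpotent ideal. For $i<0$ it vanishes on regular noetherian rings.
\item If $T$ is a commutative noetherian ring of finite dimension, then $\K_i(T)=0$ for $i<-\dim T$.
\end{enumerate}
\end{pr}

For the first two assertions see Chapter XII of \cite{bass} or section III.4 of \cite{kbook}. The third is Weibel's conjecture, proved in \cite{kst}. We also need the usual arithmetic square.

\begin{lem}\label{arith}
For every small additive category $\au$ there is an exact sequence
\[
\K_0(\au_{\Z[1/2]})\oplus\K_0(\au_{\Z_2})\to\K_0(\au_{\Q_2})\to\K_{-1}(\au).
\]
\end{lem}
\begin{proof}
Let $R$ be $\Z$ or $\Z_2$. By the localization theorem, the fibre of $\K(\au_R)\to\K(\au_{R[1/2]})$ is the K-theory of the thick subcategory of bounded complexes over $\au_R$ generated by the cones of multiplication by $2$ on objects of $\au$. The mapping complexes between these cones have homology killed by $4$, so tensoring them with $\Z_2$ does not change them up to quasi-isomorphism. Hence the two fibres agree, and we get a Mayer--Vietoris sequence.
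\end{proof}

\subsection{Motives of curves}

For $M,M'\in\chow(\bar k;\Z)$ let $\Num(M,M')$ be the group of morphisms modulo numerical equivalence. Composition descends to these groups. They are free of finite rank (Theorem 3.5 of \cite{kleiman}).

Let $C$ be a smooth projective connected curve over a field, with a rational point $c$. The projector $\Delta-c\times C-C\times c$ defines an effective integral Chow motive $h_1(C)$. If $C'$ is another such curve and $J,J'$ are the Jacobians, then
\[
\Hom(h_1(C),h_1(C'))=\Hom(J,J'),
\]
compatibly with composition (see \cite{manin}). By the positivity of the Rosati involution no non-zero homomorphism is numerically trivial. So over $\bar k$ we also have $\Num(h_1(C),h_1(C'))=\Hom(J,J')$.

\section{Lattice functors}\label{s2}

Fix a field $k$. To adapt the example from the introduction we pass to $\bar k$ and come back by restriction of scalars. This mixes an abelian variety with its Galois conjugates. The following class of number fields is chosen so that the conjugates cannot cancel each other in K-theory.

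\begin{defi}
A number field $E$ is \emph{admissible} if it is totally real, has odd prime degree, and is not Galois over $\Q$. If $\chr k=\ell>0$, we also require that $E$ have at least two primes above $\ell$.
\end{defi}

\begin{lem}\label{cm}
Let $E$ be admissible. There is a simple abelian variety $A$ over $\bar k$, defined over a finite extension of the prime field, with the following properties. The field $E$ has exactly one embedding into the centre $E'$ of $\End^0(A)$, and under it $\oo_E\subset\End(A)$.
\end{lem}
\begin{proof}
Put $n=[E:\Q]$. Choose an imaginary quadratic field $E_0$; if $\chr k=\ell>0$, choose it so that $\ell$ splits as $\gl\bar\gl$. Then $E'=EE_0$ is a CM field of degree $2n$. Its subfields are $\Q,E_0,E,E'$. Indeed, a subfield of odd degree is totally real, and two quadratic subfields would generate a field of degree $4$. Since $E$ is not Galois and has prime degree, it has no non-trivial automorphism. So it has exactly one embedding into $E'$.

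Suppose that $\chr k=0$. Of the $2^n$ CM types of $E'$ only two are induced from $E_0$, and the others are primitive. A primitive type gives a simple abelian variety over $\bar\Q$ with endomorphism algebra $E'$ (see \cite{shimura}).

Suppose that $\chr k=\ell>0$. Write $\ell\oo_{E'}=\prod_{i=1}^g(w_i\bar w_i)^{e_i}$, where the $w_i$ are the primes above $\gl$. By assumption $g\ge2$. Put $\ga=w_1^{e_1}\prod_{i>1}\bar w_i^{e_i}$, choose $h>0$ such that $\ga^h=(\beta)$ is principal, and set $\alpha=\ell^h\beta/\bar\beta$. Then $(\alpha)=\ga^{2h}$ and $\alpha\bar\alpha=\ell^{2h}$, so $\alpha$ is a Weil number. No positive power of $\alpha$ lies in $E$, because $\ga\neq\bar\ga$. None lies in $E_0$, because $\ga$ is divisible by $w_1$ and not by $w_2$. Hence $\Q(\alpha^r)=E'$ for all $r>0$. By Honda--Tate theory \cite{tate} there is a simple abelian variety over $\F_{\ell^{2h}}$ with Frobenius $\alpha$, and over every finite extension its endomorphism algebra has centre $E'$. We take a simple factor of it over $\bar\F_\ell$.

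In both cases we extend scalars to $\bar k$, which does not change the endomorphisms. An isogeny makes $\oo_E$ act.
\end{proof}

Fix $E$ and $A$ as in the lemma. Over the algebraic closure of the prime field, $A$ is an isogeny factor of a Jacobian. As the prime field is perfect, we can find a finite separable extension $k_1\subset\bar k$ of $k$ and a pointed smooth projective connected curve $C_1$ over $k_1$ with the following properties. If $C=C_1\otimes_{k_1}\bar k$ and $J$ is its Jacobian, then $A$ is an isogeny factor of $J$, and all endomorphisms of $J$ are defined over $k_1$. Put $\Lambda=\End(J)$.

\begin{defi}
For $M\in\chow(k;\Z)$ we set
\[
\Phi(M)=\bigl(\Num(h_1(C),M_{\bar k})\otimes_\Lambda\Hom(A,J)\bigr)/\text{torsion}.
\]
\end{defi}

The ring $\oo_E$ acts on $\Phi(M)$ through $A$. This module is finitely generated and torsion-free, hence projective. So $\Phi$ is an additive functor $\chow(k;\Z)\to\proj(\oo_E)$. For every commutative ring $R$ it extends to
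\[
\Phi_R\colon\chow(k;R)\to\proj(\oo_E\otimes R).
\]

\begin{theo}\label{surj}
Let $E$ be admissible and $d\ge1$. Let $R$ be a commutative noetherian ring of dimension at most $d$ that is flat over $\Z$. Then the cokernel of
\[
\K_{-d}(\chow^{eff}(k;R))\to\K_{-d}(\chow(k;R))\xrightarrow{\Phi_R}\K_{-d}(\oo_E\otimes R)
\]
is killed by a positive integer.
\end{theo}
\begin{proof}
The curve $C_1$ is smooth and projective over $k$, and correspondences over $k_1$ are in particular correspondences over $k$. So $h_1(C_1)$ defines an object $P\in\chow^{eff}(k;\Z)$ with an action of $\Lambda$. There is a $\Lambda$-equivariant decomposition $P_{\bar k}=\bigoplus_\sigma h_1(C^\sigma)$, where $\sigma$ runs over the $k$-embeddings $k_1\to\bar k$ and $C^\sigma=C_1\otimes_{k_1,\sigma}\bar k$. The Jacobian $J^\sigma$ of $C^\sigma$ has endomorphism ring $\Lambda$, since $\sigma$ extends to an automorphism of $\bar k$.

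Put $L=\Phi(P)$. It is a $(\Lambda,\oo_E)$-bimodule. The composition map
\[
\Hom(J,J^\sigma)\otimes_\Lambda\Hom(A,J)\to\Hom(A,J^\sigma)
\]
is a rational isomorphism, because this is true with $J$ in place of $A$, and $A$ is a direct summand of $J$ up to isogeny. Therefore
\[
L\otimes\Q=\bigoplus_\sigma\Hom(A,J^\sigma)\otimes\Q\neq0 .
\]

Write the semisimple algebra $\Lambda_\Q$ as $D\times D'$, where $D$ is the product of the simple factors that act non-trivially on $L\otimes\Q$. Let $D_i$ be one of these, and suppose that it acts non-trivially on the summand indexed by $\sigma$. Then the isotypic component of $J^\sigma$ belonging to $D_i$ is isogenous to a power of $A$. This identifies $D_i$ with a matrix algebra over $\End^0(A)$, and its centre with $E'$. Under this identification the left and right actions of $E'$ on $D_i\cdot(\Hom(A,J^\sigma)\otimes\Q)$ agree. The identification may depend on $\sigma$, but by Lemma \ref{cm} the resulting embedding of $E$ into the centre of $D_i$ does not. We obtain a central embedding $E\to D$ for which the left and right actions of $E$ on $L\otimes\Q$ coincide.

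Let $\Gamma\subset D$ be the subring generated by $\oo_E$ and the image of $\Lambda$. Let $\Gamma'$ be the image of $\Lambda$ in $D'$, and put $\Lambda'=\Gamma\times\Gamma'$. Then $\Lambda$ has finite index in $\Lambda'$, and $\Lambda'$ preserves $L$. The object $P$ gives a functor $\proj(\Lambda_R)\to\chow^{eff}(k;R)$. Its composite with $\Phi_R$ is $-\otimes_\Lambda L$, so on K-groups this composite factors as
\[
\K_{-d}(\Lambda_R)\xrightarrow{a}\K_{-d}(\Lambda'_R)\xrightarrow{b}\K_{-d}(\oo_E\otimes R).
\]
It suffices to show that $a$ is onto and that the cokernel of $b$ is killed by a positive integer.

Choose $N>0$ such that $I=N\Lambda'$ lies in $\Lambda$. Since $R$ is flat, $I\otimes R$ is a common ideal of $\Lambda_R\subset\Lambda'_R$. Modulo its radical, the finite ring $\Lambda'/I$ is a product of matrix algebras over finite fields $\F_q$. Each ring $\F_q\otimes R$ has dimension at most $d-1$, because prime numbers are non-zero-divisors in $R$. By Proposition \ref{rings}(2,3) and Morita invariance, $\K_{-d}((\Lambda'/I)_R)=0$. Hence $a$ is onto by Proposition \ref{rings}(1).

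Finally, compose $b$ with the map
\[
\K_{-d}(\oo_E\otimes R)\to\K_{-d}(\Gamma_R)\subset\K_{-d}(\Lambda'_R)
\]
given by extension of scalars. The two actions of $\oo_E$ on $L$ agree, so the composite is multiplication by $[L]\in\K_0(\oo_E)$. Let $r>0$ be the rank of $L$ over $\oo_E$ and $h$ the class number of $E$. Then $h[L]=hr$, so $hr$ kills the cokernel of $b$.
\end{proof}

\section{Negative K-theory with ramified coefficients}\label{s3}

It remains to choose $E$ so that the commutative ring $\oo_E\otimes R$ has a large negative K-group.

\begin{lem}\label{fields}
Let $F'$ be a finite extension of $\Q_p$ of degree at least $2$, and let $m\ge2$. There is an admissible field $E$ such that exactly $m$ primes of $E$ above $p$ have completion isomorphic to $F'$, and the others have completion $\Q_p$.
\end{lem}
\begin{proof}
Choose a prime number $n>m[F':\Q_p]$. We prescribe monic separable polynomials of degree $n$ over finitely many completions of $\Q$. Over $\Q_p$ we take a product of $m$ irreducible polynomials defining $F'$ and of linear factors. Over $\mathbb R$ we take a product of linear factors, and we do the same over $\Q_\ell$ if $\ell=\chr k$ is different from $0$ and $p$. At one further prime we take an Eisenstein polynomial.

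By weak approximation and Krasner's lemma, some monic polynomial over $\Q$ defines the same \'etale algebras at all these places. It is irreducible, and the field $E$ that it defines is totally real. This field is not Galois, because its local degrees above $p$ are not all equal. The condition at $\chr k$ holds by construction.
\end{proof}

\begin{theo}\label{main}
Let $F$ be a number field and $R$ a localization of $\oo_F$. Suppose that some maximal ideal $\gp\ne0$ of $R$ is ramified over $\Z$. Then for every field $k$ the groups $\K_{-1}(\chow(k;R))$ and $\K_{-1}(\chow^{eff}(k;R))$ have infinite rank. In particular, this holds for $R=\oo_F$ whenever $F\ne\Q$.
\end{theo}
\begin{proof}
Let $p$ be the prime number in $\gp$ and $f$ the residue degree of $\gp$. Apply Lemma \ref{fields} to $F'=F_\gp$ and an arbitrary $m\ge2$. Put $T=\oo_E\otimes R$ and let $\tilde T$ be its normalization. It is finite over $R$. It is a product of at most $[F:\Q]$ Dedekind domains with finite class groups, so the rank of $\K_0(\tilde T)$ is at most $[F:\Q]$.

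We count maximal ideals above $\gp$. Those of $T$ correspond to the field factors of $\prod_{\gq}\kappa(\gq)\otimes_{\F_p}\kappa(\gp)$, where $\gq$ runs over the primes of $E$ above $p$. Those of $\tilde T$ correspond to the field factors of $\prod_{\gq}E_\gq\otimes_{\Q_p}F_\gp$. A prime with $E_\gq=\Q_p$ contributes one factor to each product. A prime with $E_\gq\cong F_\gp$ contributes $f$ factors to the first product and at least $f+1$ to the second. Indeed, let $F_0$ be the maximal unramified subfield of $F_\gp$. The decomposition $F_0\otimes_{\Q_p}F_0=F_0^f$ splits $F_\gp\otimes_{\Q_p}F_\gp$ into $f$ non-zero algebras. One of them is $F_\gp\otimes_{F_0}F_\gp$, which is not a field since $F_\gp\ne F_0$. Thus $\tilde T$ has at least $m$ more maximal ideals above $\gp$ than $T$.

Choose $0\ne a\in\gp$ such that $\gc=a\tilde T$ lies in $T$. The rings $T/\gc\subset\tilde T/\gc$ are finite, and every maximal ideal of the first lies under one of the second. So the rank of $\K_0(\tilde T/\gc)$ exceeds that of $\K_0(T/\gc)$ by at least $m$. The exact sequence
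\[
\K_0(\tilde T)\oplus\K_0(T/\gc)\to\K_0(\tilde T/\gc)\to\K_{-1}(T)
\]
shows that $\K_{-1}(T)$ has rank at least $m-[F:\Q]$. By Theorem \ref{surj} the same bound holds for both groups in the statement, and $m$ was arbitrary. The last assertion follows from Minkowski's theorem that every number field other than $\Q$ has a ramified prime.
\end{proof}

\begin{coro}\label{not}
Let $R$ be as in Theorem \ref{main}. Let $k$ be a perfect field whose exponential characteristic is invertible in $R$. Then $\K_{-1}$ of each of the categories $DM_{gm}(k;R)$ and $DM^{eff}_{gm}(k;R)$ has infinite rank, and neither category admits a bounded t-structure.
\end{coro}
\begin{proof}
These categories have bounded weight structures with hearts $\chow(k;R)$ and $\chow^{eff}(k;R)$ (see \cite{bws}, \cite{bzp}). Apply Theorems \ref{main} and \ref{hearts}.
\end{proof}

To reach lower degrees we use coefficient rings whose special fibre is the boundary of a simplex. These rings are regular, so they have no negative K-theory of their own.

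\begin{theo}\label{alld}
Let $p$ be a prime number, $\pi=\sqrt p$ and $R_1=\Z_{(p)}[\pi]$. For $d\ge2$ put
\[
R_d=R_1[x_0,\dots,x_d]/(x_0+\dots+x_d-1,\ x_0x_1\cdots x_d-\pi).
\]
Then $R_d$ is regular of dimension $d$, and $\K_{-d}(\chow(k;R_d))$ has infinite rank for every $d\geq1$ and every field $k$. If $k$ is perfect and $\chr k\ne p$, then $\K_{-d}(DM_{gm}(k;R_d))$ has infinite rank.
\end{theo}
\begin{proof}
The last assertion follows from the previous one and Theorem \ref{hearts}(1). The case $d=1$ is covered by Theorem \ref{main}. Let $d\ge2$ and $R=R_d$.

The ring $R$ is the quotient of a polynomial ring in $d$ variables over $R_1$ by the element $\prod x_i-\pi$. This element is not a unit modulo $\pi$ and is not divisible by $\pi$. So $R$ is flat over $R_1$ and has dimension $d$.

We check regularity. Let $\gm$ be a maximal ideal of the polynomial ring that contains $\pi$ and $\prod x_i$. If it contains two of the $x_i$, then $\prod x_i\in\gm^2$, whereas $\pi\notin\gm^2$. If it contains only one $x_i$, then $\pi$ and $x_i$ are linearly independent in $\gm/\gm^2$. In both cases $\prod x_i-\pi\notin\gm^2$. At a singular point of the generic fibre all $x_i$ would be equal, by the Jacobian criterion. This would give $\pi=(d+1)^{-d-1}$, which is absurd. So $R$ is regular.

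Put $\bar R=R/\pi$. Its spectrum is a union of $d+1$ hyperplanes in $\mathbb A^d_{\F_p}$. Their total intersection is empty, and all their other intersections are affine spaces. Homotopy K-theory is homotopy invariant and satisfies Mayer--Vietoris for closed covers. Hence
\[
\KH(\bar R)\simeq\K(\F_p)\oplus\Sigma^{1-d}\K(\F_p).
\]
For $\F_p$-algebras, $\K$ and $\KH$ agree after inverting $p$ (see \cite{kh} for all these facts). So $\K_{1-d}(\bar R)$ has rank one.

Apply Lemma \ref{fields} to $F'=\Q_p(\pi)$ and $m\geq2$, and put $n=[E:\Q]$. The ring $T=\oo_E\otimes R_1$ has $n-m$ maximal ideals, all with residue field $\F_p$. Since $E\otimes\Q_p(\pi)\cong\Q_p(\pi)^n$, its normalization $\tilde T$ is finite \'etale over $R_1$, and $\tilde T/\pi\cong\F_p^n$. In particular $\tilde T\otimes_{R_1}R$ is regular.

Choose $N>0$ with $\pi^N\tilde T\subset T$. Apply Proposition \ref{rings}(1,2) to the inclusion $\oo_E\otimes R=T\otimes_{R_1}R\subset\tilde T\otimes_{R_1}R$ and the ideal $\pi^N\tilde T\otimes_{R_1}R$. As $1-d<0$, we get an exact sequence
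\[
\K_{1-d}(\bar R)^{n-m}\to\K_{1-d}(\bar R)^{n}\to\K_{-d}(\oo_E\otimes R).
\]
So the last group has rank at least $m$, and Theorem \ref{surj} finishes the proof.
\end{proof}

\begin{rema}
1. The functor $\Phi$ factors through integral numerical motives. So the same lower bounds on the rank hold if rational equivalence of integral cycles is replaced by algebraic, homological or numerical equivalence before the coefficients are extended.

2. If $R$ is an unramified localization of a ring of integers, for instance $R=\Z$, then $\oo_E\otimes R$ is regular. In this case the functors $\Phi_R$ detect nothing.
\end{rema}

\section{Integer coefficients over a base}\label{s4}

In this section $W=\Z_2[\zeta_{15}]$ is the unramified extension of $\Z_2$ with residue field $\F_{16}$, and $\omega\in W$ is a primitive cube root of unity. Let $H$ be the Hurwitz order in the quaternions. It is a free right $\Z[\omega]$-module of rank two, and the quaternion group $Q_8$ acts on it from the left. The irreducible representations of $Q_8$ over the field $W[1/2]$ are the four characters and $\rho=H\otimes_{\Z[\omega]}W[1/2]$.

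\subsection{A parity condition}

A local system on a space $X$ with values in an $\infty$-category $\cu$ is an object of $\Fun(X,\cu)$.

\begin{defi}
A local system of perfect complexes over a commutative ring $R$ is \emph{spherical} if it is a direct summand of $R\otimes_\sph\cE$ for some local system $\cE$ of finite spectra.
\end{defi}

Let $B=S^3/Q_8$. This closed manifold is parallelizable. A framing gives a class $[B]\in\pi_3(\Sigma^\infty_+B)$ that lifts the fundamental class. A local system $\cM$ on $B$ with values in a small stable $\infty$-category $\cu$ defines a map $\Sigma^\infty_+B\to\K(\cu)$. We write $\langle\cM\rangle\in\K_3(\cu)$ for the image of $[B]$. It is natural in $\cu$, and by the additivity theorem it is additive in cofibre sequences. For $\cu=\Perf(W)$ we denote by
\[
\lambda(\cM)\in\pi_3(\THH(W)/2)
\]
the image of $\langle\cM\rangle$ under the trace map.

\begin{lem}\label{vanish}
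If $\cM\in\Fun(B,\Perf(W))$ is spherical, then $\lambda(\cM)=0$.
\end{lem}
\begin{proof}
For a ring spectrum $A$ and a bimodule $N$, let $\End(A;N)$ be the stable $\infty$-category of perfect $A$-modules $P$ equipped with a map $P\to P\otimes_AN$. There is a trace $\K(\End(A;N))\to\THH(A;N)$, natural in the pair $(A,N)$. For $N=A$, its composite with the map induced by $P\mapsto(P,\mathrm{id})$ is the usual trace (see \cite{lm}, \cite{hns}).

Write $W\otimes_\sph\cE=\cM\oplus\cM'$ and let $e$ be the projector onto $\cM$. As local systems with values in $\End(W;W)$ we have
\[
(W\otimes_\sph\cE,e)=(\cM,\mathrm{id})\oplus(\cM',0).
\]
The second summand comes from $\End(W;0)$, and $\THH(W;0)=0$. So $\lambda(\cM)$ is the image of the class $\langle W\otimes_\sph\cE,e\rangle$. But $e$ is the $W$-linear extension of a map $\cE\to W\otimes_\sph\cE$, so this local system comes from $\End(\sph;W)$. Since $\THH(\sph;W)=W$ has $\pi_3=0$, the claim follows.
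\end{proof}

We use the following known computations.

\begin{pr}\label{k3}
\leavevmode
\begin{enumerate}
\item \textup{(\cite{kbook}, Chapter VI)} The group $\K_3(\Z)$ is cyclic of order $48$, and its image in $\K_3(\CC)$ has order $24$. The torsion subgroup of $\K_3(\Z[\omega])$ is cyclic of order $24$. The group $\K_2(\CC)$ is uniquely divisible.
\item \textup{(\cite{bm}, \cite{rognes})} The trace $\K_3(\Z)\to\THH_3(\Z)\cong\Z/2$ is onto.
\end{enumerate}
\end{pr}

\begin{lem}\label{nonvanish}
We have $\lambda(H\otimes_{\Z[\omega]}W)\ne0$.
\end{lem}
\begin{proof}
Put $x=\langle H\rangle-\langle\Z[\omega]^2\rangle\in\K_3(\Z[\omega])$, where the second local system is constant. The difference of the two classifying maps factors through the reduced suspension spectrum of $BQ_8$. So $x$ is torsion.

We claim that the image $x_\CC\in\K_3(\CC)$ of $x$ has order $8$. Put $Y=\tau_{\ge2}\K(\CC)$, so that $\Omega^\infty Y=BSL(\CC)^+$. The representation $H\otimes_{\Z[\omega]}\CC$ has trivial determinant and gives a map $f\colon B\to BQ_8\to\Omega^\infty Y$. The class $x_\CC$ is the image of $[B]$ under its adjoint.

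Since $\pi_2Y$ is a $\Q$-vector space, the first $k$-invariant of $Y$ vanishes. So there is a map from $Y$ to the Eilenberg--Mac Lane spectrum $\Sigma^3\K_3(\CC)$ that is the identity on $\pi_3$. It defines a homomorphism $u\colon H_3(\Omega^\infty Y)\to\K_3(\CC)$, which is left inverse to the Hurewicz map and satisfies $x_\CC=u(f_*[B])$. The Hurewicz map is onto in degree three, because $\Omega^\infty Y$ is simply connected. Hence $u$ is an isomorphism.

The fundamental class of $B$ generates $H_3(Q_8)\cong\Z/8$. Consider the restriction to $Q_8$ of the Cheeger--Simons class $\hat c_2\in H^3(SL(\CC);\CC/\Z)$ (see \cite{cs}). Under the Bockstein isomorphism $H^3(Q_8;\CC/\Z)\cong H^4(Q_8;\Z)$ it corresponds, up to sign, to $c_2$ of the two-dimensional representation. This is the Euler class of a free action on $S^3$, so it is a generator. Thus $\hat c_2$ takes a value of order $8$ on $f_*[B]$, and the claim is proved.

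By Proposition \ref{k3}(1), $\K_3(\Z)$ maps onto the torsion subgroup of $\K_3(\Z[\omega])$. Let $y\in\K_3(\Z)$ be a preimage of $x$. It is not divisible by $2$, since otherwise $12x=0$. By Proposition \ref{k3}(2) its trace is the non-zero element of $\THH_3(\Z)$, which stays non-zero in $\pi_3(\THH(\Z)/2)$.

We have $\THH(\Z)/2\simeq\THH(\Z_2)/2$, and $\THH(W)\simeq\THH(\Z_2)\otimes_{\Z_2}W$ because $W$ is \'etale over $\Z_2$. So $\pi_3(\THH(\Z)/2)$ injects into $\pi_3(\THH(W)/2)$, and $x$ has non-zero image there. The constant local system contributes nothing, by Lemma \ref{vanish}.
\end{proof}

\begin{pr}\label{parity}
Let $\cM\in\Fun(B,\Perf(W))$ be spherical. Then $\rho$ has even multiplicity in the virtual representation $\sum_i(-1)^i[H_i(\cM)[1/2]]$ of $Q_8$.
\end{pr}
\begin{proof}
Since $W$ is regular, the Postnikov filtration of $\cM$ is a finite filtration by local systems of perfect complexes. It gives $\lambda(\cM)=\sum_i(-1)^i\lambda(H_i(\cM))$. Every composition factor of a finite $W[Q_8]$-module is the trivial module $W/2$. This is the cone of $2\colon W\to W$, so $\lambda$ vanishes on finite modules. Consequently, on finitely generated $W[Q_8]$-modules, $\lambda$ factors through the representation ring of $Q_8$ over $W[1/2]$.

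Permutation modules are spherical. Each of the four characters of $Q_8$ is a virtual permutation representation, so it is killed by $\lambda$. Hence $\lambda(\cM)=\mu\cdot\lambda(\rho)$, where $\mu$ is the multiplicity in question. The element $\lambda(\rho)$ is non-zero by Lemma \ref{nonvanish}, and it lies in a $2$-primary torsion group. Since $\lambda(\cM)=0$ by Lemma \ref{vanish}, the number $\mu$ is even.
\end{proof}

\subsection{Relative Chow motives}

Let $k\subset\CC$ and let $S$ be a smooth quasi-projective $k$-variety. The category $\chow(S;\Z)$ is built from smooth projective $S$-schemes and the Chow groups of their fibre products over $S$. This is the construction of \cite{dm} with integral cycles. We put $\chow(S;R)=\chow(S;\Z)_R$.

A smooth projective morphism $X\to S$ is a fibre bundle on complex points. So $s\mapsto\Sigma^\infty_+X_s(\CC)$ is a local system of finite spectra on $S(\CC)$. Relative correspondences act on its tensor product with $\Z$ through their cycle classes (cf. \cite{ch}). This gives the Betti realization, an additive functor
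\[
\mathrm{Be}\colon\chow(S;R)\to h\Fun(S(\CC),\Perf(R))
\]
that is compatible with change of coefficients and turns the Lefschetz twist into a shift by two. Every motive is a direct summand of a sum of twists of motives of smooth projective $S$-schemes. Hence all objects $\mathrm{Be}(M)$ are spherical.

\begin{theo}\label{base}
For every field $k\subset\CC$ there is a smooth projective geometrically connected fourfold $S$ over $k$ such that $\K_{-1}(\chow(S;\Z))\ne0$.
\end{theo}
\begin{proof}
Let $G=Q_8\times C_{15}$ and let $V$ be a sum of sufficiently many copies of its regular representation over $k$. The Godeaux--Serre construction \cite{serre} gives a smooth complete intersection $Y\subset\mathbb P(V)$ of dimension four on which $G$ acts freely. It works over $k$ because $k$ is infinite. Put $S=Y/G$.

By the Lefschetz hyperplane theorem, $\pi_1S(\CC)=G$ and the map from $S(\CC)$ to the homotopy quotient $\mathbb P(V)(\CC)_{hG}$ is $4$-connected. A fixed point of $\mathbb P(V)$ gives a map $BG\to\mathbb P(V)(\CC)_{hG}$. As $B\times S^1$ has dimension four, the evident map $B\times S^1\to BG$ lifts to
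\[
j\colon B\times S^1\to S(\CC).
\]
On fundamental groups $j$ is the identity on $Q_8$ and sends the circle to a generator $g$ of $C_{15}$.

For $M\in\chow(S;\Q_2)$ and a character $\psi\colon C_{15}\to W^\times$, let $\mu_\psi(M)$ be the multiplicity of $\rho\otimes\psi$ in the virtual representation
\[
\sum_i(-1)^i\bigl[H_i(\mathrm{Be}(M))\otimes_{\Q_2}W[1/2]\bigr]
\]
of $G$. Fix a faithful character $\chi$ and define
\[
\iota=\mu_\chi-\mu_{\chi^{-1}}\bmod 2\colon\quad\K_0(\chow(S;\Q_2))\to\Z/2 .
\]
By Lemma \ref{arith} it suffices to prove the following three assertions.

\emph{The map $\iota$ kills motives with coefficients in $\Z[1/2]$.} Their homology groups give rational representations of $G$, and these are self-dual. The dual of $\rho\otimes\chi$ is $\rho\otimes\chi^{-1}$, so $\mu_\chi=\mu_{\chi^{-1}}$.

\emph{The map $\iota$ kills motives with coefficients in $\Z_2$.} Let $M$ be such a motive. We view $j^*\mathrm{Be}(M)\otimes_{\Z_2}W$ as a spherical local system $\cM$ on $B$ with an automorphism $\gamma$. The endomorphism ring of $\cM$ in the homotopy category is finite over $W$, so its subring $W[\gamma]$ is a product of local rings. Let $\cM_\psi$ be the direct summand of $\cM$ belonging to the maximal ideal $(2,\gamma-\psi(g))$; we put $\cM_\psi=0$ if this is the unit ideal. On homology $\gamma^{15}=1$, and the fifteenth roots of unity are distinct modulo $2$. So $H_*(\cM_\psi)$ is the $\psi$-eigenspace of $H_*(\cM)$. As $\cM_\psi$ is again spherical, Proposition \ref{parity} shows that $\mu_\psi(M)$ is even for every $\psi$.

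\emph{The map $\iota$ is not zero.} Regard $\rho\otimes\chi$ as a representation $U$ of dimension eight over $\Q_2$. The motive of the covering $Y\to S$ realizes to the regular representation, and the deck transformations act on it. So every finite-dimensional representation of $G$ over $\Q_2$, in particular $U$, is the realization of an object of $\chow(S;\Q_2)$. The Galois group of $W$ over $\Z_2$ is generated by $\zeta_{15}\mapsto\zeta_{15}^2$, whence
\[
U\otimes_{\Q_2}W[1/2]\cong\rho\otimes(\chi\oplus\chi^2\oplus\chi^4\oplus\chi^8).
\]
The character $\chi^{-1}=\chi^{14}$ does not occur here. So $\iota$ takes the value $1$ on this motive.
\end{proof}

Let $DM^{sm}(S;\Z)$ be the thick subcategory of the category of integral motives over $S$ (see \cite{cd}) generated by the Tate twists of motives of smooth projective $S$-schemes.

\begin{coro}
For $S$ as in Theorem \ref{base}, the category $DM^{sm}(S;\Z)$ has non-zero $\K_{-1}$ and admits no bounded t-structure.
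\end{coro}
\begin{proof}
Let $X$ and $X'$ be smooth projective over $S$, with $X'$ of relative dimension $e$. By duality,
\[
\Hom(M(X),M(X')(n)[2n+i])=H^{2(n+e)+i}(X\times_SX',\Z(n+e)).
\]
This group vanishes for $i>0$ and is the group of relative correspondences for $i=0$ (cf. \cite{levine}). So the objects $M(X)(n)[2n]$ generate a bounded weight structure with heart $\chow(S;\Z)$, by Theorem 4.3.2 and Proposition 5.2.2 of \cite{bws}. Now apply Theorem \ref{hearts}.
\end{proof}

\begin{rema}
This proof cannot be restricted to the generic point of $S$. It depends on the class that detects $[B]$, the generator of $H^3(Q_8;\F_2)$, and this class vanishes in the Galois cohomology of every field of characteristic zero. Indeed, it equals $x^2y$ for classes $x,y$ of degree one with $xy=x^2+y^2$ and $x^3=y^3=0$. In Galois cohomology every class $a$ of degree one satisfies $a^2=(-1)\cup a$. Therefore
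\[
x^2y=(-1)\cup xy=(-1)\cup(x^2+y^2)=x^3+y^3=0 .
\]
\end{rema}

\begin{question}
Is $\Z$ a true exception to Theorem \ref{main}? That is, does $\K_{-1}(\chow(k;\Z))$ vanish for every field $k$, or at least for $k=\bar\F_p$?
\end{question}

\end{document}
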